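# Degrees and Ranks: Tight Complexity Results for General Factor Problems with Arbitrary Degree Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

For a set $B\subseteq\mathbb N$, a $B$-factor of a graph is an edge set $S$ with $\deg_S(v)\in B$ for every vertex $v$. Marx, Sankar, and Schepper (ICALP 2021) showed for finite $B$ that $B$-factors can be counted in time $(\max B+1)^{\mathrm{tw}}n^{O(1)}$, and that the base is optimal under #SETH. They later treated cofinite sets.

We determine the optimal base of the counting problem for **every** set $B$. Five sets are easy. For all others, the base is the rank $r$ of the Hankel matrix of $B$, which can be much smaller than the number of states of the natural dynamic program. We give an $r^{\mathrm{tw}}n^{O(1)}$ algorithm and prove that time $(r-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ is achievable *if and only if* the counting version of the primal pathwidth SETH fails. Under this hypothesis, which is weaker than #SETH, no constant base suffices when the rank is infinite.

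The same algorithm solves the decision problem with at most $x$ forbidden degrees per vertex in randomized time $(x+1)^{\mathrm{tw}}n^{O(1)}$. This improves the known $(x+1)^{O(\mathrm{tw})}n^{O(1)}$ bound and is conditionally optimal. We also extend the lower bound for the decision version, and we settle the open case of counting minimum-size $B$-factors for finite $B$.

## 1 Introduction

Perfect matchings, edge covers, and regular subgraphs are all edge sets with restricted degrees. Lovász [15] proposed a common generalization.

**Definition 1.1 (General Factor).** The input is a graph $G$ with a set $B_v\subseteq\mathbb N$ for each vertex $v$. A *solution* is a set $S\subseteq E(G)$ with $\deg_S(v)\in B_v$ for all $v$. In $B$-Factor, all $B_v$ equal a fixed set $B$. Its counting version is #$B$-Factor.

A *gap* of $B$ is a maximal interval of non-elements lying between two elements. Cornuéjols [4] gave a polynomial-time decision algorithm for sets whose gaps have size at most one.

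**Finite and Cofinite Sets.** Marx, Sankar, and Schepper [16] count the solutions of each size in time $(M+1)^{\mathrm{tw}}n^{O(1)}$, where $M$ is the largest allowed degree. For each finite $B$, they prove matching lower bounds for the hard decision, optimization, and counting problems under the Strong Exponential Time Hypothesis (SETH) or its counting version #SETH.

In [17] they show that the optimal base for counting is $\max X+2$ if $B$ has a finite nonempty complement $X$. They also study AntiFactor$_x$, where every vertex forbids at most $x$ degrees, and decide it in time $(x+1)^{O(\mathrm{tw})}n^{O(1)}$. The exact base was left open.

The thesis [18] likewise considers finite and cofinite sets. Residue classes have been studied for the related vertex selection problems [9]. The dichotomy for symmetric Holant problems [3] covers #P-hardness, but does not give the base.

**Hypotheses.** Recent preprints report a refutation of ETH, and hence of SETH for bounded clause length; see the discussion in [8]. The reductions in [16] accept long clauses, so they also work under CNF-SETH, the version with unbounded clause length. We use a still weaker assumption of Lampis [13] (see also [11]), together with its counting analogue.

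> **pw-SETH (#pw-SETH).** There is no $\varepsilon>0$ such that the satisfying assignments of a 3-CNF formula $\varphi$ can be detected (counted) in time $(2-\varepsilon)^{\mathrm{pw}}|\varphi|^{O(1)}$, given a path decomposition of width $\mathrm{pw}$ of its primal graph.

Splitting long clauses turns an $n$-variable CNF formula into a 3-CNF formula of pathwidth $n+O(1)$ with equally many solutions. Thus CNF-SETH implies pw-SETH, and each of pw-SETH and #SETH implies #pw-SETH. Our main results are equivalences, so they keep their content even if these hypotheses fail.

**New Faster Algorithms.** The bases $\max B+1$ and $\max X+2$ count the partial degrees that a dynamic program must distinguish. In general, this is the wrong quantity.

**Definition 1.2 (Rank).** Let $b_i=1$ if $i\in B$ and $b_i=0$ otherwise. The *rank* $\operatorname{rk}B$ is the rank over $\mathbb Q$ of the Hankel matrix $H_B=(b_{i+j})_{i,j\ge0}$.

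The rank is finite exactly when $B$ is ultimately periodic. By Kronecker's classical theorem, it then equals $\max\{\deg P+1,\deg Q\}$, where $\sum_{i\in B}z^i=P/Q$ in lowest terms. For example:

| $B$ | distinguishable partial degrees | $\operatorname{rk}B$ |
|---|---|---|
| finite, nonempty | $\max B+1$ | $\max B+1$ |
| $\mathbb N\setminus X$, with $X$ finite and nonempty | $\max X+2$ | $\max X+2$ |
| $\{i: (i \bmod 2p)<p\}$ | $2p$ | $p+1$ |

**Theorem 1.3.** *Consider a General Factor instance with nonempty sets, and let*
$$r=\max_v\ \min\{\operatorname{rk}B_v,\ \lfloor\deg(v)/2\rfloor+1\}.$$
*The number of solutions of each size can be computed in time $r^{\mathrm{tw}}n^{O(1)}$.*

Since $r\le M+1$, this contains the algorithm of [16, Theorem 1.3]. For decision problems we can go below the rank.

**Theorem 1.4.** *Whether an AntiFactor$_x$ instance has a solution of a given size can be decided in randomized time $(x+1)^{\mathrm{tw}}n^{O(1)}$ with one-sided error, and in deterministic time $(2x+1)^{\mathrm{tw}}n^{O(1)}$.*

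**Tight Bounds for the Counting Version.** Call $\emptyset$, $\{0\}$, $\mathbb N$, $2\mathbb N$, and $2\mathbb N+1$ *trivial*. For these sets counting takes polynomial time, in the last two cases by linear algebra over $\mathbb F_2$. Our main theorem covers all remaining sets.

**Theorem 1.5 (Counting Version).** *Let $B\subseteq\mathbb N$ be nontrivial and let $r=\operatorname{rk}B$. If $r$ is finite, then #$B$-Factor can be solved in time $r^{\mathrm{tw}}n^{O(1)}$, and the following are equivalent.*

- *(a) #pw-SETH fails.*
- *(b) For some $\varepsilon>0$, #$B$-Factor can be solved in time $(r-\varepsilon)^{\mathrm{pw}}n^{O(1)}$.*
- *(c) Statement (b) holds on graphs of maximum degree at most $2r+1$.*

*If $r$ is infinite, then for every $c$ there is a $D$ such that a $c^{\mathrm{pw}}n^{O(1)}$ algorithm on graphs of maximum degree at most $D$ refutes #pw-SETH.*

For finite $B$, this strengthens [16, Theorem 1.6] in three ways: the hypothesis is weaker, the degree bound is smaller, and the converse holds. The degree bound is nearly optimal, since Theorem 1.3 gives base $r-1$ for maximum degree $2r-3$.

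**Tight Bounds for the Decision Version.** Following [17], a *half-induced matching* of size $h$ for $B$ consists of numbers $a_0,\dots,a_{h-1},c_0,\dots,c_{h-1}\in\mathbb N$ with $a_x+c_x\in B$ for all $x$ and $a_x+c_y\notin B$ for all $x>y$.

A finite set with maximum $M$ has one of size $M+1$, namely $a_x=x$ and $c_x=M-x$. If an element $u$ is directly preceded by $h-1$ non-elements, then $a_x=h-1-x$ and $c_x=u-a_x$ give one of size $h$.

**Theorem 1.6 (Decision Version).**

1. *Let $0\notin B$, and let $B$ have a gap of size at least two and a half-induced matching of size $h\ge2$. An $(h-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ algorithm for $B$-Factor with $\varepsilon>0$ refutes pw-SETH.*
2. *If this $B$ is finite, then a $(\max B+1-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ algorithm exists for some $\varepsilon>0$ if and only if pw-SETH fails. The same holds on graphs of maximum degree at most $2\max B$.*
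3. *For $x\ge2$, an $(x+1-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ algorithm for AntiFactor$_x$ with $\varepsilon>0$ refutes pw-SETH.*

The reductions are deterministic, so randomized algorithms refute the randomized hypothesis. Hence the base in Theorem 1.4 is optimal. Part 1 is also tight for every progression $a+p\mathbb N$ with $a\ge1$ and $p\ge3$, where $h=\operatorname{rk}B=\max\{a+1,p\}$.

For general infinite sets, our upper and lower bounds for the decision version need not meet. We also do not revisit the maximization lower bound of [16] for $0\in B$.

**Counting Minimum Solutions.** A tight bound for counting minimum-size solutions was left open in [16]. If $0\in B$, the answer is always one. We resolve all other finite cases.

**Theorem 1.7.** *Let $B$ be finite and nonempty with $0\notin B$. Minimum-size $B$-factors can be counted in time $(\max B+1-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ for some $\varepsilon>0$ if and only if #pw-SETH fails.*

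**Parameterizing by Cutwidth.** The $2^{\mathrm{cutw}}n^{O(1)}$ algorithm of [16] applies to arbitrary sets. It is optimal for all nontrivial ones.

**Theorem 1.8.** *For nontrivial $B$, a $(2-\varepsilon)^{\mathrm{cutw}}n^{O(1)}$ algorithm for #$B$-Factor with $\varepsilon>0$ refutes #pw-SETH.*

### 1.1 Techniques

**From Degrees to Spins.** A sequence satisfying a recurrence of order $r$ is a limit of sums of $r$ geometric sequences, as in Sylvester's theory of binary forms. For such sums, counting factors amounts to summing over assignments of $r$ spins to the vertices of the same graph. Join nodes then need no convolution. We make the limit exact by interpolation, following Bini [1], with a deformation like the one in [2].

For the decision version, only the support of the sequence matters. Low-rank matrices with a prescribed support were used in this way for cutwidth in [12, 10]. The polynomial we use for anti-factors appears in [19].

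**High-level Structure.** As in [16], we first reduce to a problem with arbitrary local constraints and then realize these constraints. We group variables as in [14]. A vertex transmits $r$ states because its neighbor applies the inverse of a block of $H_B$. Such use of an inverse matrix appears in [5].

**Realizations.** The main work is to show that *every* nontrivial set can simulate *every* rational constraint. The arguments of [16] use the largest allowed degree, which need not exist here. Instead, we first obtain arbitrary edge weights from a short prefix of $B$. We then use these weights to extract the constraint "exactly one edge". The last step is a construction of Curticapean and Marx [6]. The interpolation method goes back to Valiant [21].

### 1.2 Structure of the Paper

Section 2 fixes notation and Section 3 gives the algorithms. Section 4 relates formulas to the intermediate problem. Sections 5–8 prove Theorems 1.5–1.8, in this order.

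## 2 Preliminaries

Graphs are simple unless stated otherwise, and have $n$ vertices and $m$ edges. Running times involving a width assume that a decomposition or layout of that width is given. We use nice decompositions with introduce edge nodes [7]. Logarithms are binary.

**Lemma 2.1.** *Suppose that the Hankel matrix of a sequence $t$ has finite rank $r$. Then $t_{j+r}$ is a fixed linear combination of $t_j,\dots,t_{j+r-1}$, and the leading $r\times r$ block is invertible. In particular, if $t\ne0$, then one of its first $r$ terms is nonzero.*

*Proof.* Take the first row that is a combination of earlier rows. Shifting this relation expresses each later row by its predecessors. So this is row $r$, and rows $0,\dots,r-1$ form a basis of the row space. By symmetry, the first $r$ columns form a basis of the column space. Hence the block is invertible. ∎

Sets of rank at most one are trivial, so nontrivial sets have rank at least two.

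**Signatures.** A *signature* is a function $f:\{0,1\}^d\to\mathbb Q$. It is *even* if it vanishes on all inputs of odd Hamming weight. We write $[f_0,\dots,f_d]$ for the signature with value $f_i$ on inputs of weight $i$. Put
$$\mathtt{HW}^{(d)}_{=1}=[0,1,0,\dots,0],\qquad \mathtt{EQ}_d=[1,0,\dots,0,1].$$
A *pin* is a vertex with signature $[0,1]$. A *$B$-vertex* of degree $d$ has signature $[b_0,\dots,b_d]$.

A *signature graph* $\Omega$ has a signature $f_v$ on the incident edges of each vertex $v$. Its value is
$$\operatorname{Holant}(\Omega)=\sum_{S\subseteq E(\Omega)}\prod_v f_v(S).$$
A *gate* may also have dangling edges, whose endpoints are its *portals*. Summing over its internal edges gives its signature.

Binary signatures are $2\times2$ matrices. Connecting them in series multiplies the matrices, and exchanging the two edges transposes. The identity is $I=\mathtt{EQ}_2$. An edge of *weight* $w$ is an edge subdivided by $\operatorname{diag}(1,w)$.

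**Definition 2.2 (Layout).** A *layout* consists of an independent set of vertices, called *wires*, and a linear order of the other vertices. Consider a cut of this order into a prefix and a suffix. Its cost is the number of edges between the two parts plus the number of wires adjacent to both. The *width* is the maximum cost.

Without wires, this is the usual cutwidth.

**Lemma 2.3.** *Consider a graph of bounded degree with a layout of width $w$.*

1. *The layout yields a path decomposition of width $w+O(1)$.*
2. *Replacing any number of non-wire vertices by gates of bounded cutwidth yields a layout of width $w+O(1)$ with the same wires.*

*Proof.* Let $v_1,v_2,\dots$ be the order. For (1), put into the $i$th bag the vertex $v_i$, its adjacent wires, the wires crossing the cut before $v_i$, and the left endpoints of the edges crossing that cut. Isolated wires get their own bags.

For (2), list each gate in place of its vertex. A cut inside the gate for $v_i$ costs at most $w+\deg(v_i)$ plus the cutwidth of that gate. The other cuts keep their cost. ∎

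Inserting simple gates into a simple graph keeps it simple.

## 3 Algorithms

A function $f:\{0,\dots,d\}\to\mathbb Z$ has *order at most $r$* if there is a nonzero rational vector $(p_0,\dots,p_r)$ with
$$\sum_{i=0}^r p_i\,f(j+i)=0\qquad\text{for all }0\le j\le d-r.$$
Such a vector can be found by Gaussian elimination. Order at most $r$ implies order at most $r+1$. Counting equations shows that every $f$ has order at most $\lfloor d/2\rfloor+1$.

Given integer functions $f_v$ and integer edge weights $y_e$, define
$$Z_s=\sum_{S\subseteq E,\ |S|=s}\ \prod_{e\in S}y_e\prod_v f_v(\deg_S(v)).$$
An *$r$-spin sum* on $G$ is an expression
$$\sum_{\sigma:V\to\{1,\dots,r\}}\ \prod_v w_v(\sigma(v))\prod_{uv\in E}w_{uv}(\sigma(u),\sigma(v)).$$

**Theorem 3.1.** *If all $f_v$ have order at most $r$, where $1\le r\le n$, then computing all $Z_s$ reduces in polynomial time to evaluating $r$-spin sums on $G$ over prime fields of polynomial size. Hence all $Z_s$ can be computed in time $r^{\mathrm{tw}}$ times a polynomial in the input length.*

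We first derive the two algorithmic results.

*Proof of Theorem 1.3.* Let $f_v$ be the indicator of $B_v$ on $\{0,\dots,\deg(v)\}$, and let $y_e=1$. By Lemma 2.1 and the bound above, every $f_v$ has order at most $r$. The algorithm computes the least common bound on the orders and applies Theorem 3.1. ∎

*Proof of Theorem 1.4.* Let $X_v$ be the set of forbidden degrees, and put $f_v(j)=\prod_{a\in X_v}(j-a)$. The $(x+1)$st finite difference of $f_v$ vanishes, so its order is at most $x+1$.

As a polynomial in the $y_e$, the sum $Z_s$ has one distinct monomial with nonzero coefficient for each solution of size $s$, and no other monomials. Choose each $y_e$ uniformly from $\{1,\dots,3m\}$. If a solution exists, the Schwartz–Zippel lemma gives $Z_s\ne0$ with probability at least $2/3$.

For the deterministic algorithm, use $y_e=1$ and $f_v^2$. This function is non-negative and has order at most $2x+1$. ∎

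### 3.1 From Degrees to Spins

**Lemma 3.2.** *Let $f:\{0,\dots,d\}\to\mathbb Z$ have order at most $r\geq 1$, and let $P>r$ be prime. There are power series $w_i,\alpha_i,\beta_i\in\mathbb F_P[[\eta]]$ such that, for $0\le j\le d$,*
$$F(j)=\sum_{i=1}^r w_i\,\alpha_i^{\,d-j}\beta_i^{\,j}$$
*is a polynomial in $\eta$ of degree at most $d$ whose value at $\eta=1$ is $f(j)\bmod P$. The series can be computed to polynomial precision in polynomial time.*

*Proof.* Scale the $p_i$ to coprime integers and work modulo $P$. Then $p(x,z)=\sum_i p_ix^{r-i}z^i$ is nonzero. The linear functional on forms of degree $d$ given by $x^{d-j}z^j\mapsto f(j)$ vanishes on the multiples of $p$.

Since $P>r$, there is a $c$ with $p(c,1)\ne0$. The substitution $x=1+cz$ maps the forms of degree $d$ bijectively to the polynomials in $z$ of degree at most $d$. Our functional becomes a functional $\lambda$ on these polynomials. It vanishes on the multiples of
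$$\pi(z)=p(1+cz,z)/p(c,1),$$
which is monic of degree $r$. If $d<r-1$, extend $\lambda$ arbitrarily to degree $r-1$. With $s_j=(1+cz)^{d-j}z^j$, we have
$$f(j)=\lambda(s_j)=\lambda(s_j\bmod\pi).$$

Now deform $\pi$ by setting
$$\pi_\eta=\eta\,\pi+(1-\eta)\prod_{i=1}^r(z-i),\qquad F(j)=\lambda(s_j\bmod\pi_\eta),$$
where $\lambda$ acts linearly over $\mathbb F_P[[\eta]]$. The polynomial $\pi_\eta$ is monic in $z$. Each of the at most $d$ division steps raises the degree in $\eta$ by at most one. So $F(j)$ is a polynomial of degree at most $d$, and it equals $f(j)$ at $\eta=1$.

The roots of $\pi_0$ are simple. Newton iteration lifts them to roots $\beta_i\equiv i\pmod\eta$ of $\pi_\eta$, whose differences are units. Let $\ell_1,\dots,\ell_r$ be the Lagrange basis for these roots. Then
$$s_j\bmod\pi_\eta=\sum_i s_j(\beta_i)\,\ell_i .$$
Take $w_i=\lambda(\ell_i)$ and $\alpha_i=1+c\beta_i$. ∎

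*Proof of Theorem 3.1.* Fix a prime $P>\max\{r,2m(n+m)\}$ and an element $t\in\mathbb F_P$. Apply Lemma 3.2 at every vertex, and put
$$Z(\eta)=\sum_{S\subseteq E}\prod_{e\in S}ty_e\prod_vF_v(\deg_S(v)).$$
This polynomial has degree at most $2m$, and $Z(1)=\sum_s Z_st^s$. Expand each $F_v$ and then sum over $S$ one edge at a time. This gives
$$Z(\eta)=\sum_{\sigma}\prod_v w_{v,\sigma(v)}\prod_{uv\in E}\bigl(\alpha_{u,\sigma(u)}\alpha_{v,\sigma(v)}+t\,y_{uv}\,\beta_{u,\sigma(u)}\beta_{v,\sigma(v)}\bigr).$$

Truncate each of the $n+m$ factors modulo $\eta^{2m+1}$. The right side becomes a polynomial of degree at most $2m(n+m)$ that agrees with $Z(\eta)$ modulo $\eta^{2m+1}$. Its value at any element of $\mathbb F_P$ is an $r$-spin sum. Interpolation therefore recovers $Z(\eta)$, and thus $Z(1)$.

Interpolating in $t$ gives all $Z_s\bmod P$. The $Z_s$ have polynomial bit length, so Chinese remaindering over polynomially many small primes recovers them.

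The standard dynamic program evaluates a spin sum with one table entry for each assignment of spins to a bag. Edge and vertex factors are applied at introduce edge nodes and forget nodes, respectively. Join nodes multiply tables entrywise. This takes time $r^{\mathrm{tw}+1}n^{O(1)}=r^{\mathrm{tw}}n^{O(1)}$. ∎

## 4 Lower Bound when Parameterizing by Pathwidth

The following model lets us reduce in both directions.

**Definition 4.1 (Program).** A *program* has $k$ registers over an alphabet $\Sigma$ with a distinguished symbol $0$, and a sequence of steps. A step names $c\in\{1,2,3\}$ registers and has a table $A:\Sigma^c\times\Sigma^c\to\mathbb N$, written in unary. It may change the contents of these registers from $s$ to $s'$ with weight $A(s,s')$, and it leaves the other registers unchanged.

The weight of a run is the product of its step weights. The *value* of the program is the total weight of all runs that start and end with $0$ in every register. The program is *Boolean* if all entries are $0$ or $1$.

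We can *pack* $a$ registers into one register over any alphabet of size at least $|\Sigma|^a$, giving unused symbols weight zero. This preserves the value and preserves being Boolean.

**Lemma 4.2.** *The following transformations take polynomial time and identify the value with the number of satisfying assignments.*

1. *A 3-CNF formula with a path decomposition of width $p$ becomes a Boolean program with $p+1$ binary registers.*
2. *For fixed $q\geq 2$ and $\delta>0$, a program of size $N$ with $k$ registers over $q$ symbols becomes a 3-CNF formula with a path decomposition of width $(1+\delta)k\log q+O(\log N)$.*

*Proof.* For (1), an introduced variable takes a free register and writes either value. Each clause is tested once, in a bag containing its variables. A forgotten variable resets its register.

For (2), pack each $a$ registers into $\lceil a\log q\rceil$ bits, for a large constant $a$. Use fresh Boolean variables for the contents written by each step, and fix the initial and final contents by unit clauses.

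For each step, add a number $u\ge0$ with $O(\log N)$ bits and require $u<A(s,s')$. This condition has $O(\log N)$ variables, so it is a conjunction of $N^{O(1)}$ clauses. Split each clause using new variables defined as the disjunctions of its prefixes. A bag contains the current register variables, the variables of one step, and the new variables of one clause. ∎

**Lemma 4.3.**

1. *If #pw-SETH fails and $2\le r=\operatorname{rk}B<\infty$, then the $B$-factors of each size can be counted in time $(r-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ for some $\varepsilon>0$.*
2. *If pw-SETH fails and $B$ is finite with maximum $M\ge1$, then $B$-Factor can be decided in time $(M+1-\varepsilon)^{\mathrm{pw}}n^{O(1)}$ for some $\varepsilon>0$.*

*Proof.* For (1), apply Theorem 3.1 and represent field elements by $0,\dots,P-1$. Each spin sum is the value modulo $P$ of a program with $\mathrm{pw}+1$ registers over $r$ symbols. The registers store the spins of the current bag.

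For (2), the registers store partial degrees in $\{0,\dots,M\}$. An edge step increments both endpoints or neither. A forget step tests membership in $B$ and resets the register.

In both cases, apply Lemma 4.2(2) and the assumed algorithm with base $2-\varepsilon'$. For small $\delta$, we have $(2-\varepsilon')^{(1+\delta)\log q}<q$. ∎

We now turn formulas into signature graphs.

**Theorem 4.4.** *Fix $B\subseteq\mathbb N$, $q\ge2$, and $\delta>0$. Suppose that $a_0,\dots,a_{q-1},c_0,\dots,c_{q-1}\in\{0,\dots,\ell\}$ satisfy one of the following.*

- *(i) The matrix $K=(b_{a_x+c_y})_{x,y}$ is invertible.*
- *(ii) These numbers form a half-induced matching for $B$.*

*Given a 3-CNF formula with a path decomposition of width $p$, we can construct in polynomial time a signature graph, with parallel edges, whose Holant is the number of satisfying assignments. It has a layout of width $(1+\delta)p/\log q+O(1)$.*

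*The wires are $B$-vertices of degree $2\ell$. The other vertices, called nodes, are adjacent only to wires and have signatures from a fixed finite set.*

*In case (ii), these signatures are $0/1$-valued. If also $\ell=q-1$, $a_x=x$, and $c_x=\ell-x$, then all inputs accepted by any one node have the same number of zeros, and this number is at least two.*

*Proof.* Let $g$ be a large constant. In case (i), let $\Sigma=\{0,\dots,q-1\}^g$. In case (ii), let $\Sigma$ be a largest set of such vectors with a common digit sum. In both cases $|\Sigma|\ge q^g/(gq)$.

Apply Lemma 4.2(1) and pack $\lfloor\log|\Sigma|\rfloor$ registers at a time. This gives a Boolean program over $\Sigma$ with $k$ registers, where $gk\le(1+\delta)p/\log q+O(1)$.

**The graph.** Create, in this order, an initial node for each register, a node for each step, and a final node for each register. For each register and each two consecutive nodes using it, add $g$ wires. Join each of these wires to the earlier node (the *writer*) by $\ell$ edges and to the later node (the *reader*) by $\ell$ edges. At most $gk$ wires cross any cut.

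**The signatures.** Let $\chi_a$ be the indicator of the input $1^a0^{\ell-a}$. A digit $x$ is written on a wire with the function $\chi_{a_x}$. A digit $y$ is read with the function
$$\rho_y=\sum_j(K^{-1})_{jy}\,\chi_{c_j}\quad\text{in case (i)},\qquad \rho_y=\chi_{c_y}\quad\text{in case (ii)}.$$
The signature of a step node is a sum over all pairs $(s,s')$. Each term is $A(s,s')$ times the functions reading the digits of $s$ and the functions writing the digits of $s'$. Initial nodes write the distinguished symbol, and final nodes read it. Only finitely many signatures occur.

**Correctness.** Suppose that $x$ is written and $y$ is read on a wire, and sum over its edges. In case (i) the result is $(KK^{-1})_{xy}$, which is $1$ for $x=y$ and $0$ otherwise.

In case (ii) the result is $b_{a_x+c_y}$. This is $1$ for $x=y$ and $0$ for $x>y$. All symbols have the same digit sum, so the product over the $g$ wires is $1$ if the symbols written and read agree, and $0$ otherwise. In both cases the Holant is the value of the program.

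In case (ii) the $a_x$ are distinct and so are the $c_y$, which makes the signatures $0/1$-valued. For the last claim, let $\tau$ be the digit sum. Writing a symbol leaves $g\ell-\tau$ zeros, and reading one leaves $\tau$ zeros. For large $g$ we have $|\Sigma|>g$, which forces $2\le\tau\le g\ell-2$. ∎

For every $\varepsilon>0$, a small enough $\delta$ gives $(q-\varepsilon)^{(1+\delta)/\log q}<2$. Thus, to rule out base $q-\varepsilon$ for a problem, it suffices to reduce these instances to it while adding only a constant to the width. Parallel edges can be removed by subdividing every edge with a vertex of signature $I$, placed next to its node.

## 5 Counting Version

Fix a nontrivial set $B$ and a degree bound $D$.

**Definition 5.1 (Availability).** For a finite set $\mathcal F$ of signatures, $\operatorname{Holant}_B(\mathcal F)$ is the problem of evaluating a simple signature graph with a given layout. Every vertex is a $B$-vertex of degree at most $D$ or has a signature in $\mathcal F$, and all wires are $B$-vertices.

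A *reduction* is a polynomial-time Turing reduction that keeps the wires and adds at most a constant to the width. The set $\mathcal F$ is *available* if $\operatorname{Holant}_B(\mathcal F)$ reduces to $\operatorname{Holant}_B(\emptyset)$.

**Theorem 5.2 (Realization).** *If $D$ is large enough in terms of $B$, then every finite set of signatures is available. If $r=\operatorname{rk}B$ is finite, then $D=2r+1$ suffices.*

Before proving this, we deduce the main theorem.

*Proof of Theorem 1.5.* Let $r$ be finite. The algorithm is Theorem 1.3. Lemma 4.3 shows that (a) implies (b), and (b) clearly implies (c).

Assume (c). By Lemma 2.1, Theorem 4.4(i) applies with $q=r$ and $\ell=r-1$. Remove the parallel edges and apply Theorem 5.2. Each query is a #$B$-Factor instance of maximum degree at most $2r+1$, and Lemma 2.3 supplies its path decomposition. This proves (a).

If $r$ is infinite, choose an invertible submatrix of $H_B$ of size $q>\max\{c,1\}$. Argue in the same way, with $D\ge2\ell$ large enough for Theorem 5.2. ∎

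### 5.1 Interpolation

We gradually enlarge an available set $\mathcal F$. We *obtain* a signature $f$ if $\operatorname{Holant}_B(\mathcal F\cup\{f\})$ reduces to $\operatorname{Holant}_B(\mathcal F)$, and we then add $f$ to $\mathcal F$. Only finitely many additions are needed for any fixed goal. By Lemma 2.3, we obtain the signature of every fixed gate built from $\mathcal F$ and $B$-vertices.

The *lowest layer* of a nonzero signature is its restriction to the inputs of the smallest Hamming weight occurring in its support, with value zero elsewhere. The *highest layer* is defined likewise.

**Lemma 5.3.**

1. *If $A\in\mathcal F$ is an invertible matrix and no positive power of $A$ is scalar, then we obtain $xI+yA$ for all $x,y\in\mathbb Q$.*
2. *If $\operatorname{diag}(1,2)\in\mathcal F$ and $f\in\mathcal F$ is nonzero, then we obtain the lowest and highest layers of $f$.*

*Proof.* Suppose that the new signature occurs $N$ times.

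For (1), the Holant is a homogeneous polynomial of degree $N$ in $(x,y)$. By Cayley–Hamilton, $A^i=x_iI+y_iA$ for some $x_i,y_i$. Replacing each occurrence by a path of $i$ copies of $A$ evaluates the polynomial at $(x_i,y_i)$. These points are pairwise non-proportional, so $i=1,\dots,N+1$ determine it.

For (2), replace each occurrence by $f$ with a path of $i$ copies of $\operatorname{diag}(1,2)$ on each of its edges. The Holant is a polynomial in $t=2^i$ of degree $O(N)$, which we interpolate. If the desired layer has weight $w$, the answer is the coefficient of $t^{Nw}$.

All these gates have bounded cutwidth. ∎

Call a rational symmetric $2\times2$ matrix *good* if it is not scalar and has nonzero determinant and nonzero trace. Its eigenvalues are real and nonzero, with different absolute values. Hence Lemma 5.3(1) applies to it. If we also have a nonzero unary signature $u$ that is not an eigenvector of the good matrix $A$, then the gates $(xI+yA)u$ give all unary signatures.

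### 5.2 Forcing Edges

Let $\mu$ be the least positive element of $B$, and let $\nu$ be the least non-element. Fix $L>\mu$ such that $B$ differs from each trivial set somewhere in $\{0,\dots,L\}$.

Once we have $I$, we can join two $B$-vertices by $d-1$ subdivided edges and give each of them a dangling edge. This gate has the matrix
$$G_d=\Bigl(\sum_{i=0}^{d-1}\tbinom{d-1}{i}\,b_{i+x}\,b_{i+y}\Bigr)_{x,y\in\{0,1\}}.$$

**Lemma 5.4.** *If $b_0b_1=0$, then $G_d$ is good for some $d\le L$.*

*Proof.* Put $\beta=b_{\mu+1}$. Then
$$G_{\mu+1}=\begin{pmatrix}b_0+1&\beta\\ \beta&\mu+\beta\end{pmatrix}$$
has positive trace and determinant. It is therefore good unless $\beta=0$ and $\mu=b_0+1$.

In that case $b$ starts with $010$ or $1010$, and so begins like the odd or the even numbers. Let $d$ be the first index where $B$ differs from this parity class. Then $3\le d\le L$. Put $k=2^{d-2}\ge2$. The parity class itself would give $G_d=kI$, and only the summand $i=d-1$ changes. Thus
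$$G_d=\begin{pmatrix}k&0\\0&k-1\end{pmatrix}\ \text{ if }b_d=0,\qquad G_d=\begin{pmatrix}k&1\\1&k+1\end{pmatrix}\ \text{ if }b_d=1.$$
Both matrices are good. ∎

**Lemma 5.5.** *The set $\{[0,1]\}$ is available. If $0\notin B$, the reduction either returns zero or makes one query with the same value, and it adds only edges that belong to every solution.*

*Proof.* Let $C$ be a clique of $\mu+1$ $B$-vertices in which one edge is cut into two dangling edges. We first obtain either a pin or $\operatorname{diag}(0,1)$.

*Case 1: $0\notin B$.* All edges of $C$ are forced, so its signature is $\operatorname{diag}(0,1)$.

*Case 2: $0,1\in B$.* Take a $B$-vertex with two dangling edges and $\nu-2$ pendant $B$-vertices. Its signature is the good matrix $[k,k,k-1]$, where $k=2^{\nu-2}$. A pendant $B$-vertex has signature $[1,1]$, which is not an eigenvector. So we obtain a pin.

*Case 3: $0\in B$ and $1\notin B$.* Here $\mu\ge2$, the gate $C$ is connected, and its vertices have signature $\mathtt{EQ}_\mu$. So $C$ realizes $I$, and Lemma 5.4 gives a good $G_d$. If $G_d$ is diagonal, Lemma 5.3 gives $\operatorname{diag}(0,1)$. Otherwise the signature $[1,0]$ of a pendant $B$-vertex is not an eigenvector, and we obtain a pin.

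It remains to reduce $\operatorname{Holant}_B(\{[0,1]\})$ to $\operatorname{Holant}_B(\{\operatorname{diag}(0,1)\})$. First delete all components consisting of two adjacent pins.

Suppose that the number of pins is odd. If $B$ has no odd element, the Holant is zero by the handshaking lemma. Otherwise let $o$ be its least odd element, and append a star consisting of a $B$-vertex and $o$ pins. This preserves the value and makes the number of pins even.

Now pair the pins consecutively along the layout. Join each pair by an edge and give both vertices the signature $\operatorname{diag}(0,1)$. The value is unchanged, and each cut gains at most one edge. ∎

From now on we start with $\mathcal F=\{[0,1]\}$. A $B$-vertex with $i$ pins and $d$ dangling edges realizes the *window* $[b_i,\dots,b_{i+d}]$.

### 5.3 Edge Weights

**Lemma 5.6.** *We obtain every diagonal matrix.*

*Proof.* By Lemma 5.3, it suffices to obtain one good diagonal matrix.

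*Case 1: $b_0,\dots,b_L$ has no two consecutive ones.* The window $[b_{\mu-1},b_\mu,b_{\mu+1}]$ is $[0,1,0]$, whose square is $I$. Lemma 5.4 gives a good $G_d$, and this matrix is diagonal.

*Case 2: $b_0,\dots,b_L$ has two consecutive ones.* This prefix also contains a zero. So for some $i\le L-2$, the binary window $A$ at $i$ is $[0,1,1]$ or $[1,1,0]$. This matrix is good and $[0,1]$ is not an eigenvector, so we obtain all unary signatures.

Let $A'$ and $A''$ be the binary windows at $i+1$ and $i+2$. Attach two copies of $[1,t]$ to the window of arity four at $i$. This gives
$$A_t=A+2tA'+t^2A''.$$
At least one of $A'$ and $A''$ lies outside $\operatorname{span}(I,A)$:

- If $A=[0,1,1]$, the span is defined by $f_2=f_0+f_1$. The window $A'=[1,1,b_{i+3}]$ violates this equation.
- If $A=[1,1,0]$, the span is defined by $f_0=f_1+f_2$. The window $A'=[1,0,b_{i+3}]$ satisfies this only if $b_{i+3}=1$. In that case $A''=[0,1,b_{i+4}]$ violates it.

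The determinant and trace of $A_t$ are polynomials in $t$ that are nonzero at $t=0$. Hence, for some positive integer $t$, the matrix $A_t$ is good and lies outside $\operatorname{span}(I,A)$. Its off-diagonal entry is positive.

For a symmetric matrix $N$ with $N_{01}\ne0$, put $\sigma(N)=(N_{00}-N_{11})/N_{01}$. Then $\operatorname{span}(I,N)$ is spanned by $I$ and $[\sigma(N),1,0]$, and it contains $[0,1,-\sigma(N)]$. In particular, $\sigma(A)\ne\sigma(A_t)$. Applying Lemma 5.3 to $A$ and to $A_t$, we obtain
$$\begin{pmatrix}\sigma(A)&1\\1&0\end{pmatrix}\begin{pmatrix}0&1\\1&-\sigma(A_t)\end{pmatrix}=\begin{pmatrix}1&\sigma(A)-\sigma(A_t)\\0&1\end{pmatrix}.$$
No positive power of this matrix is scalar. So Lemma 5.3 gives all upper triangular matrices with unit diagonal. Together with their transposes, these generate $\mathrm{SL}_2(\mathbb Q)$, which contains the good matrix $\operatorname{diag}(2,1/2)$. ∎

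### 5.4 Realizing Signatures

**Lemma 5.7.** *We obtain $\mathtt{HW}^{(2)}_{=1}$ and $\mathtt{HW}^{(3)}_{=1}$.*

*Proof.* If $B$ has an element above $\nu$, let $j$ be the least one. The windows of arity two and three at $j-1$ begin with $0,1$. Take their lowest layers. Otherwise $B=\{0,\dots,M\}$ with $M\ge1$. Take the highest layers of the windows $[1,1,0]$ and $[1,1,0,0]$. ∎

Joining $\mathtt{HW}^{(d)}_{=1}$ to $\mathtt{HW}^{(3)}_{=1}$ through $\mathtt{HW}^{(2)}_{=1}$ gives $\mathtt{HW}^{(d+1)}_{=1}$. So we have all positive arities.

For $\mathtt{EQ}_4$ we use a gate in the style of Valiant's gadgets for the permanent [20]. Take $K_{3,3}$ with $\mathtt{HW}_{=1}$ vertices and the edge weights
$$\begin{pmatrix}-1&\tfrac12&1\\-1&\tfrac12&1\\1&-\tfrac12&1\end{pmatrix}.\tag{1}$$
Attach dangling edges to the first two rows and the first two columns. Selecting a dangling edge deletes its row or column. The signature is the permanent of the remaining matrix, or zero if that matrix is not square.

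The full permanent is $1$. Deleting one row and one column among these four gives $0$, and deleting all four gives $1$. So the gate realizes $\mathtt{EQ}_4$. Chains of such gates give $\mathtt{EQ}_{2d}$ for $d\ge2$, and two copies of $\mathtt{HW}^{(2)}_{=1}$ in series give $\mathtt{EQ}_2$.

The next construction is from [6] and is also used in [16].

**Lemma 5.8.** *Let $f\ne0$ be a signature and let $z\ge1$. Suppose that $z$ plus the number of zeros of $x$ is even whenever $f(x)\ne0$. Then $f$ has a gate with distinct portals built from $\mathtt{HW}_{=1}$, equalities of even arity, and edge weights from the nonzero values of $f$. In particular, this holds for every nonzero even $f$.*

*Proof.* Create an $\mathtt{HW}_{=1}$ vertex $o_i$ carrying the $i$th dangling edge, and further $\mathtt{HW}_{=1}$ vertices $u_1,\dots,u_z$. For each $x$ with $f(x)\ne0$, create an equality vertex $v_x$. Join it to all $u_j$, and to those $o_i$ with $x_i=0$. Give the edge $v_xu_1$ weight $f(x)$.

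The vertices $u_j$ force exactly one $v_x$ to select its edges. The $o_i$ then force the dangling edges to spell $x$. For even $f$, choose $z\in\{1,2\}$ with the same parity as the arity. ∎

**Lemma 5.9.** *Let $U$ be a set of non-wire vertices in a simple signature graph. Its Holant is the sum of the Holants of two simple signature graphs in which every vertex of $U$ has an even signature depending only on its old one. The new vertices have signatures $I$, $[1,0]$, or $[0,1]$, and the width grows by $O(1)$. Signatures that are $0/1$-valued remain so.*

*Proof.* Connect the vertices of $U$, in layout order, by a path whose edges are subdivided by $I$. Extend the path by a pendant vertex at each end. Place every new vertex next to a neighbor in the order.

Each vertex of $U$ keeps its old signature on its old edges and additionally requires its total selected degree to be even. Give the first pendant vertex the signature $[1,0]$. Every selection of old edges now determines all path edges uniquely. Give the last pendant vertex the signature $[1,0]$ in one graph and $[0,1]$ in the other. ∎

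*Proof of Theorem 5.2.* Instances containing a zero signature have value zero. Lemmas 5.5–5.8 give pins and all nonzero even signatures. Lemma 5.9 reduces any finite set of signatures to these.

The $B$-vertices we used have degree at most $\max\{L+2,\ o,\ j+2\}$. Here $o$ and $j$ are the numbers from Lemmas 5.5 and 5.7, when they exist. Suppose that $r<\infty$. We bound these numbers by the last statement of Lemma 2.1.

- The sequence $(b_{i+1})_i$ has rank at most $r$, so $\mu\le r$. Trivial sets have rank at most two, so $b$ differs from each of them within its first $r+2$ terms. Thus we may take $L=r+1$.
- The Hankel matrix of $(b_{2i+1})_i$ is a submatrix of $H_B$, so $o\le2r-1$.
- The sequence $(1-b_i)_i$ has rank at most $r+1$, so $\nu\le r$. The sequence $(b_{\nu+i})_i$ has rank at most $r$, so $j\le\nu+r-1\le2r-1$.

Since $r\ge2$, all degrees are at most $2r+1$. ∎

## 6 Decision Version

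Interpolation does not apply to decision problems, so we need explicit gates. The following ones are close to those in [16, Section 5].

**Lemma 6.1.** *If $0\notin B$ and $B$ has a gap of size at least two, then $\mathtt{EQ}_4$, $\mathtt{HW}^{(2)}_{=1}$, and $\mathtt{HW}^{(3)}_{=1}$ have gates built from $B$-vertices and pins. For finite $B$, these gates have maximum degree at most $\max B$.*

*Proof.* Let $a$ and $a+e$ be consecutive elements of $B$ with $e\ge3$. Note that $a\ge1$. The window of arity $e$ at $a$ is $\mathtt{EQ}_e$. A clique of $e+1$ such vertices with one edge cut realizes $I$. Two copies of $\mathtt{EQ}_e$ joined by $e-2$ subdivided edges realize $\mathtt{EQ}_4$.

If $b_{a-1}=0$, the windows of arity two and three at $a-1$ are the required signatures.

Otherwise these windows accept exactly the inputs of weight at most one. The unary window $[1,1]$ turns $\mathtt{EQ}_4$ into $\mathtt{EQ}_3$. Duplicate each input with $\mathtt{EQ}_3$. Send one copy to the window at $a-1$ and the other to the window at $\min B-1$. The latter rejects weight zero and accepts weight one, so together they accept exactly weight one.

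All degrees are at most $a+e$. ∎

*Proof of Theorem 1.6.* For part 1, apply Theorem 4.4(ii) with $q=h$ and remove the parallel edges. If a zero signature occurs, reject. Otherwise apply Lemma 5.9, then the gates of Lemmas 5.8 and 6.1, and finally Lemma 5.5.

All signatures are $0/1$-valued, so no edge weights or interpolation are needed. We get at most two $B$-Factor instances whose numbers of solutions add up to the number of satisfying assignments. The width grows by a constant.

For part 2, take $a_x=x$, $c_x=M-x$, and $\ell=M=\max B$. The wires have degree $2M$, and all other vertices have degree at most $M$. The converse is Lemma 4.3(2).

For part 3, let the wires forbid $\{0,\dots,x-1\}$. The remaining set has a half-induced matching of size $x+1$. The other vertices need at most two forbidden degrees:

- Forbidding $\{0\}$ gives pins and "at least one of three".
- Forbidding $\{2,3\}$ gives "at most one of three".
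- Forbidding $\{0,2\}$ gives $\mathtt{HW}^{(2)}_{=1}$.
- Forbidding $\{1,2\}$ gives $\mathtt{EQ}_3$, and two adjacent copies give $\mathtt{EQ}_4$.

Duplicating the inputs yields $\mathtt{HW}^{(3)}_{=1}$. Now apply Lemmas 5.9 and 5.8 as before. ∎

## 7 Counting Minimum Solutions

We construct instances in which all solutions have the same size.

*Proof of Theorem 1.7.* Let $M=\max B$. If #pw-SETH fails, Lemma 4.3(1) gives the faster algorithm.

For the other direction, apply Theorem 4.4(ii) to the set $\{M\}$, with $q=M+1$, $\ell=M$, $a_x=x$, and $c_x=M-x$. Every wire then requires degree exactly $M$. Keep the parallel edges for now. We may assume that no node has the zero signature.

**Making the graph bipartite.** All inputs accepted by a node have the same number $z\ge2$ of zeros. Replace the node by the gate of Lemma 5.8 with this $z$. Its portals are distinct, so the graph becomes simple.

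Put the wires and the vertices $u_j$ on the right side, and the vertices $o_i$ on the left. The gate (1) is bipartite, with two portals on each side. Chain $z-1$ copies of it, always joining portals on opposite sides. This realizes $\mathtt{EQ}_{2z}$ with $z$ portals on each side. Use it for each $v_x$, joining its right portals to the $o_i$ and its left portals to the $u_j$.

Regarding weights as labels on the edges, we now have a bipartite graph. All its non-wire vertices have signature $\mathtt{HW}_{=1}$.

**Removing weights.** Take a 4-cycle of $\mathtt{HW}_{=1}$ vertices with dangling edges at two adjacent vertices. It realizes $\operatorname{diag}(2,1)$, and its portals lie on opposite sides. Inserting a chain of $i$ copies into an edge preserves bipartiteness and simulates weight $2^{-i}$, up to the known factor $2^i$.

Treat the weights $-1$, $\tfrac12$, and $-\tfrac12$ as three variables, and interpolate on a grid of polynomial size. All queries are unweighted and bipartite, and the width grows by a constant.

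**Passing to $B$-vertices.** Consider one query. Suppose it has $n_1$ left vertices, $n_2$ right non-wire vertices, and $n_3$ wires. If $n_1\ne n_2+Mn_3$, its value is zero.

Otherwise make every vertex a $B$-vertex. Attach $\min B-1$ pins to each left vertex and $M-1$ pins to each right non-wire vertex. Every solution of the query gives a solution of the new instance.

Conversely, consider a solution of the new instance and count only the original edges. Each left vertex selects at least one, each right non-wire vertex at most one, and each wire at most $M$. Since $n_1=n_2+Mn_3$, all these inequalities are equalities. So the solutions correspond exactly to those of the query, and they all have the same size.

Finally, remove the pins by Lemma 5.5. As $0\notin B$, this adds only forced edges. Thus every solution of the resulting $B$-Factor instance has minimum size, and counting these solutions answers the query. ∎

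## 8 Lower Bound when Parameterizing by Cutwidth

*Proof of Theorem 1.8.* By Lemma 4.2(1), a formula of pathwidth $p$ gives a Boolean program with $p+1$ binary registers. Create initial, step, and final nodes as in Theorem 4.4, but no wires. Instead, join consecutive nodes using a register by one edge, subdivided by $I$.

Give each step node its table as its signature, and give the initial and final nodes the signature $[1,0]$. The Holant is the number of satisfying assignments, and the layout has cutwidth $p+O(1)$. Theorem 5.2 introduces no wires, so it produces #$B$-Factor instances of cutwidth $p+O(1)$. ∎
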